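# The Brane–Antibrane Entropy Formula as a Penrose Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The brane–antibrane formula of Horowitz, Maldacena and Strominger gives the entropy of a static five-dimensional black hole. We prove that it is also the sharp upper bound on the horizon entropy of all time-symmetric, electrically charged initial data of N=8 supergravity with the same mass, charges and moduli. All 27 gauge fields and 42 scalars may be excited, no symmetry is assumed, and the horizon may have any topology and any number of components. The argument also gives the sharp bound for four-charge black holes without axions in four dimensions, and for Einstein–Maxwell–dilaton theory with arbitrary coupling in four to eight dimensions.

## 1. Introduction

Horowitz, Maldacena and Strominger [1] found that the entropy of a static three-charge black hole in type IIB string theory on $T^5$ can be written, at any distance from extremality, as

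$$S=2\pi(\sqrt{N_1}+\sqrt{N_{\bar1}})(\sqrt{N_5}+\sqrt{N_{\bar5}})(\sqrt{n_L}+\sqrt{n_R}).\tag{1.1}$$

The six numbers describe a collection of free branes, antibranes and momentum modes with the mass and charges of the black hole. The formula has been extended to rotating solutions [2], to four dimensions [3], and by U-duality to general charges [4–6]. All of this work concerns explicit stationary solutions. If (1.1) counts every state of given mass and charge, then much more should be true: no configuration, in equilibrium or not, should have a larger horizon.

A statement of this kind is a Penrose inequality [7]. For neutral time-symmetric data it was proved in three space dimensions in [8], in up to seven in [9], and recently in all dimensions in [10]. A Maxwell field was included in three space dimensions in [11]. A recent preprint [12] treats one electric field in higher dimensions, with arbitrary extrinsic curvature. These theorems do not give (1.1), because in supergravity the scalars can lower the energy stored in a given electric flux. Gibbons [13] obtained a four-dimensional bound with scalars by replacing that energy with its minimum over moduli space, but this discards the dependence on the asymptotic moduli. Explicit families of time-symmetric supergravity data were studied in [14]. To our knowledge no sharp bound for general moduli has been proved.

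In this paper we prove such a bound for five-dimensional N=8 supergravity. We use units in which $G_5=\pi/4$. The 27 charges, dressed with the asymptotic moduli, can be rotated by $USp(8)$ to three numbers $Q_1,Q_2,Q_3$. Given the ADM energy $E$, define nonnegative brane and antibrane energies by

$$m_i-\bar m_i=Q_i,\qquad \sum_i(m_i+\bar m_i)=E,\qquad m_1\bar m_1=m_2\bar m_2=m_3\bar m_3 .\tag{1.2}$$

We show that the total horizon area $A$ of any time-symmetric electric initial data obeys

$$\boxed{\ \frac{A}{4G_5}\ \le\ 2\pi\prod_{i=1}^3\left(\sqrt{m_i}+\sqrt{\bar m_i}\right).\ }\tag{1.3}$$

The right side is (1.1). The black holes of [1] and their duals therefore maximize the entropy among all such data.

The proof removes the charge by a conformal transformation and then applies the neutral theorem of [9]. For a single Maxwell field, the idea of trading charge for mass through a divergence equation with a lower barrier appears in [12], which is the closest earlier work. We do not use its results. The main new ingredient is a pointwise inequality on the 27 of $E_{6(6)}$, which allows one scalar equation to remove all the charges at once, whatever the scalars do. It is modeled on the Harrison transformation of stationary solutions [15], although our data need not be stationary.

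Section 2 gives the precise statement and the algebraic part of the proof. Section 3 constructs the neutral data and derives (1.3) and its analogs in other dimensions. Section 4 lists what remains open.

## 2. The Charged Picture

### 2.1. The Initial Data

The bosonic action is

$$\frac1{16\pi G_5}\int d^5x\sqrt{-g_5}\left[R_5-\tfrac12|P|^2-\tfrac14\left|(\mathcal V^T)^{-1}\mathcal F\right|^2\right]+\text{Chern–Simons term}.\tag{2.1}$$

Here $\mathcal V\in E_{6(6)}$ acts on $\mathbb R^{27}$, which carries a $USp(8)$-invariant Euclidean inner product $\langle\ ,\ \rangle$. The matrix $P_a$ is the symmetric part of $\partial_a\mathcal V\,\mathcal V^{-1}$, and its norm is $|P_a|^2=\frac13{\rm tr}P_a^2$. We choose the duality frame so that $\mathcal V\to1$ at infinity.

Let $(M,g)$ be a spatial slice with scalar curvature $R$. Let $D^a$ be the $\mathbb R^{27}$-valued electric displacement, and put

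$$Z^a=\mathcal VD^a,\qquad \rho=\tfrac12\left(|P|^2+|Z|^2\right),$$

where from now on only spatial components enter. We assume the following.

**(a)** $M$ is a connected oriented four-manifold with nonempty compact boundary. Outside a compact set it is the exterior of a ball in $\mathbb R^4$. The fields $g,\mathcal V,D$ are smooth up to the boundary. For some $1<q<2$ we have $g-\delta=O(r^{-q})$, $\mathcal V-1=O(r^{-q})$ and $D=O(r^{-1-q})$, with one more power of $1/r$ for each derivative. Also $R=O(r^{-2-2q})$.

**(b)** ${\rm div}\,D=0$ and $R\ge\rho$.

**(c)** The mean curvature $H$ of $\partial M$, computed with the normal $\nu$ pointing into $M$, satisfies $H\le0$.

Condition (b) follows from the constraint equations on any time-symmetric slice without magnetic fields. More generally it holds on any maximal slice on which the Chern–Simons source in Gauss's law vanishes. Additional neutral matter of positive energy is allowed.

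Since $16\pi G_5=4\pi^2$, the energy and the charge vector are

$$E=\frac1{4\pi^2}\oint_\infty(\partial_bg_{ab}-\partial_ag_{bb})\,dS^a,\qquad Q=\frac1{4\pi^2}\oint_\infty D^a\,dS_a .\tag{2.2}$$

A *cut* is the boundary of a smooth closed region containing the end, including any part that runs along $\partial M$. Let $A$ be the infimum of the areas of cuts. When $\partial M$ is the outermost minimal surface, which is the apparent horizon of time-symmetric data, $A$ is its total area.

**Theorem.** *Suppose (a), (b) and (c) hold, and let $Q_i$ be the normal form of $Q$ described in section 2.3. Then $E\ge\sum_i|Q_i|$, so that (1.2) has a unique nonnegative solution, and (1.3) holds.*

The first conclusion is the familiar BPS bound, which we recover along the way.

### 2.2. Special Cases

The static slice of the solution in [1] is

$$g=(h_1h_2h_3)^{1/3}\left[\frac{dr^2}{1-r_0^2/r^2}+r^2d\Omega_3^2\right],\qquad h_i=1+\frac{r_0^2\sinh^2\alpha_i}{r^2},\qquad r\ge r_0 .\tag{2.3}$$

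On the three charge directions $\mathcal V$ is diagonal, with entries $X_i=(h_1h_2h_3)^{1/3}/h_i$. The charges, energy and horizon area are

$$Q_i=\frac{r_0^2}2\sinh2\alpha_i,\qquad E(r_0)=\frac{r_0^2}2\sum_i\cosh2\alpha_i,\qquad A(r_0)=2\pi^2r_0^3\prod_i\cosh\alpha_i .\tag{2.4}$$

We regard $E(r_0)$ and $A(r_0)$ as functions of $r_0$ at fixed $Q_i$. Then $E(r_0)=\sum_i(Q_i^2+r_0^4/4)^{1/2}$ increases from $\sum_i|Q_i|$ to infinity.

The solution of (1.2) is $m_i=\frac14r_0^2e^{2\alpha_i}$, $\bar m_i=\frac14r_0^2e^{-2\alpha_i}$, and the right side of (1.3) equals $A(r_0)/4G_5$. The spheres in (2.3) grow outward, so $A=A(r_0)$. Thus (1.3) is saturated for every charge and every energy above the BPS bound. The masses of one onebrane, one fivebrane and one momentum quantum multiply to $\pi/4G_5=1$. Dividing $m_i,\bar m_i$ by these masses therefore turns the right side of (1.3) into (1.1).

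The other case we need is the neutral one. Bray and Lee [9] proved that if $R\ge0$ and the boundary is an outer-minimizing minimal surface of total area $A$, then

$$E\ge\frac32\left(\frac A{2\pi^2}\right)^{2/3}.\tag{2.5}$$

Their decay hypotheses follow from (a). Suppose instead that $H<0$ on $\partial M$. The boundary and the large spheres are then barriers. By the standard theory of area-minimizing hypersurfaces, the infimum $A$ is attained by a smooth stable minimal cut $\Sigma$ in the interior of $M$. Applying their theorem outside $\Sigma$ shows that (2.5) holds in this case too.

### 2.3. Duality Transformations

We identify $\mathbb R^{27}$ with the Jordan algebra of Hermitian $3\times3$ matrices over the split octonions [16]. Let $\theta$ be the automorphism which is $+1$ on the quaternions and $-1$ on their orthogonal complement. Then $\langle a,b\rangle={\rm tr}(a\circ\theta b)$. The operator $L_a$ of multiplication by $a$ has transpose $L_{\theta a}$, and ${\rm tr}L_a^2=3\,{\rm tr}(a\circ a)$ for traceless $a$.

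The diagonal idempotents $e_1,e_2,e_3$ are orthonormal and represent onebrane, fivebrane and momentum charge. The remaining 24 directions form six orthogonal four-dimensional spaces $V_{ij}^\pm$ with $i<j$. These consist of the matrices $z$ supported in the $ij$ and $ji$ entries with $\theta z=\pm z$.

For such $z$ put $C_z=[L_z,L_{e_i-e_j}]$, which is a derivation. The Lie algebra $\mathfrak e_{6(6)}\oplus\mathbb R$ is the direct sum of the $L_a$, the $C_z$, and an $\mathfrak{so}(4,4)$ of derivations that annihilate every $e_i$ [16]. Define

$$B_i=L_{e_i},\qquad (B_z,K_z)=\begin{cases}(L_z,C_z),&z\in V_{ij}^+,\\ (C_z,L_z),&z\in V_{ij}^-.\end{cases}$$

The $B$'s are symmetric. The $K$'s are antisymmetric and so lie in $\mathfrak{usp}(8)$. On a diagonal vector $y=\sum y_ie_i$ they act by

$$B_iy=y_ie_i,\qquad B_zy=\tfrac12(y_i\pm y_j)z,\qquad K_zy=\tfrac12(y_i\mp y_j)z\qquad(z\in V_{ij}^\pm).\tag{2.6}$$

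A symmetric element of $\mathfrak e_{6(6)}\oplus\mathbb R$ has the form $B=P+n\mathbf 1$ with $P$ traceless. We give it the norm $|B|^2=|P|^2+3n^2$. It decomposes as

$$B=\sum_ib_iB_i+\sum_zB_z+B_0,\qquad |B|^2=\sum_ib_i^2+\sum_z|z|^2+|B_0|^2,\qquad 3n=\sum_ib_i .\tag{2.7}$$

There is one $z$ from each of the six spaces, and $B_0\in\mathfrak{so}(4,4)$.

To check (2.7), note that multiplications are trace-orthogonal to derivations, and that different pairs $ij$ carry different nonzero weights under the $B_i$. The formula for ${\rm tr}L_a^2$ shows that the $B_i$ are orthonormal and that $|B_z|=|z|$ on $V_{ij}^+$. On $V_{ij}^-$ we use $[C_z,L_{e_i-e_j}]=L_z$, which gives ${\rm tr}\,C_z^2=-{\rm tr}L_z^2=3|z|^2$.

Call a diagonal vector *regular* if the $y_i^2$ are distinct. By (2.6) the tangent space to the $USp(8)$ orbit of a regular vector $y^0$ is the whole off-diagonal space. Given any $y$, maximize $\langle y^0,Uy\rangle$ over $U\in USp(8)$. At the maximum $Uy$ is orthogonal to that tangent space, so it is diagonal. This is the normal form of $y$.

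The elementary symmetric functions of the $y_i^2$ are the invariant polynomials $|y|^2$, $|\nabla\det y|^2$ and $(\det y)^2$. Hence the $|y_i|$ are unique up to order. Moreover $\sum_ih(y_i^2)$ is a smooth invariant function on $\mathbb R^{27}$ whenever $h$ is analytic near $[0,\infty)$, since it is a contour integral of $h\,p'/p$ with $p(\xi)=\prod_i(\xi-y_i^2)$.

We now write $y_i=\sinh2\beta_i$ and define

$$F(y)=\sum_i\log\cosh\beta_i,\qquad t(y)=\sum_i\tanh\beta_i\;e_i .\tag{2.8}$$

The function $F$ is of the type just described. The vector $t$ is the gradient of another such function, with $h'(\xi)=1/(2+2\sqrt{1+\xi})$. So $F$ extends to a smooth invariant function and $t$ to a smooth equivariant map. In particular

$$dF_y(Ky)=0,\qquad dt_y(Ky)=K\,t(y)\qquad\text{for }K\in\mathfrak{usp}(8).\tag{2.9}$$

For symmetric $B=P+n\mathbf 1$ put

$$\Lambda B=B\,t(y)+dt_y(By).$$

The inequality on which the proof rests is that, for all $y$ and $B$,

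$$|\Lambda B|^2+\tfrac13\big(3n-2\,dF_y(By)\big)^2\le|B|^2 .\tag{2.10}$$

By invariance and continuity it suffices to prove this for regular diagonal $y$. We evaluate each term of (2.7).

The term $B_0$ annihilates both $y$ and $t(y)$, so it does not contribute to the left side.

The variation $B_iy$ changes $\beta_i$ by $\frac12\tanh2\beta_i$. This gives

$$\Lambda B_i=\tanh2\beta_i\;e_i,\qquad 2\,dF_y(B_iy)=1-{\rm sech}\,2\beta_i .\tag{2.11}$$

For $z\in V_{ij}^\pm$ set $a=\beta_i$ and $c=\pm\beta_j$. By (2.6), $B_zy$ is a multiple of $K_zy$. Then (2.9) gives $dF_y(B_zy)=0$ and

$$\begin{aligned}\Lambda B_z&=\frac12\left[\tanh a+\tanh c+\frac{\sinh2a+\sinh2c}{\sinh2a-\sinh2c}(\tanh a-\tanh c)\right]z\\&=\frac{\sinh(a+c)}{2\cosh a\cosh c}\left[1+\frac{\cosh(a-c)}{\cosh(a+c)}\right]z=\tanh(\beta_i\pm\beta_j)\,z .\end{aligned}\tag{2.12}$$

These images are mutually orthogonal. Writing $\hat b_i=b_i\,{\rm sech}\,2\beta_i$, the right side of (2.10) minus the left side is

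$$\Big[\sum_i\hat b_i^2-\tfrac13\Big(\sum_i\hat b_i\Big)^2\Big]+\sum_z{\rm sech}^2(\beta_i\pm\beta_j)\,|z|^2+|B_0|^2 .\tag{2.13}$$

Each term is nonnegative, which proves (2.10).

### 2.4. Relation to Neutral Data

Fix a nonzero vector $k\in\mathbb R^{27}$. For any smooth positive function $N$ on $M$ define

$$y=N\mathcal Vk,\qquad f=F(y),\qquad u=e^{(f-F(k))/3},\qquad J^a=2N\nabla^af-N\langle t(y),Z^a\rangle .\tag{2.14}$$

Since $F>0$ away from the origin, we always have

$$u>u_0\equiv e^{-F(k)/3}.\tag{2.15}$$

The static solution explains these definitions. Take $k_i=\sinh2\alpha_i$ and let $N$ be the lapse, so that $NX_i=(1-r_0^2/r^2)^{1/2}/h_i$. Then $\cosh^2\beta_i=\cosh^2\alpha_i/h_i$. The metric $u^2g$ is a Schwarzschild slice, $u$ reaches $u_0$ at the horizon, and $J=0$.

For general data the scalar curvature of $u^2g$ is $u^{-3}\mathcal Lu$, where $\mathcal L=-6\Delta+R$. We claim that

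$$\frac{\mathcal Lu}u\ \ge\ R-\rho-\frac{{\rm div}\,J}N .\tag{2.16}$$

Write $\nabla_a(N\mathcal V)(N\mathcal V)^{-1}=B_a+K_a$, where $B_a=P_a+n_a\mathbf 1$, $n_a=\nabla_a\log N$, and $K_a$ is antisymmetric. By (2.9),

$$\nabla_af=dF_y(B_ay),\qquad \nabla_at=dt_y(B_ay)+K_at .$$

When we differentiate $\langle t,N\mathcal VD^a\rangle$ the terms in $K_a$ cancel, and ${\rm div}\,D=0$ leaves

$$\nabla_a\big(N\langle t,Z^a\rangle\big)=N\langle\Lambda B_a,Z^a\rangle .\tag{2.17}$$

Also $6\Delta u/u=2\Delta f+\frac23|\nabla f|^2$. Summing over an orthonormal frame and using $|P|^2=|B|^2-3|n|^2$, we find

$$\begin{aligned}\frac{\mathcal Lu}u+\frac{{\rm div}\,J}N&=R+2n\cdot\nabla f-\tfrac23|\nabla f|^2-\langle\Lambda B_a,Z^a\rangle\\&=R-\rho+\tfrac12|Z-\Lambda B|^2+\tfrac12\Big[|B|^2-|\Lambda B|^2-\tfrac13|3n-2\nabla f|^2\Big].\end{aligned}\tag{2.18}$$

The bracket is nonnegative by (2.10), and (2.16) follows.

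## 3. The Neutral Picture

In this section we prove that, for every nonzero $k\in\mathbb R^{27}$,

$$E-\langle t(k),Q\rangle\ \ge\ \frac32\left(\frac{e^{-F(k)}A}{2\pi^2}\right)^{2/3},\tag{3.1}$$

and deduce the theorem from it.

The plan is to choose $N$ so that $J$ is nearly conserved and $N$ nearly vanishes on the boundary. Then (2.16) controls the curvature of $u^2g$, (2.15) controls its areas, and the flux of $J$ controls its mass. The boundary of $u^2g$ may however have positive mean curvature, which would prevent the use of (2.5). We therefore first make room for a correction by lengthening the throat. The collar we use is built from the lowest mode of the stability operator, in the spirit of [17].

Whenever we modify the charged data we keep $\mathcal V$ and the densities $\sqrt g\,D^a$ fixed. This preserves Gauss's law and $Q$.

### 3.1. A Long Throat

We may assume that $R>\rho$ everywhere and that $H<0$ on $\partial M$. To see this, extend $r$ to a smooth positive function on $M$ and solve

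$$\Delta\psi=-r^{-2-2q},\qquad \partial_\nu\psi=-1\ \text{ on }\partial M,\qquad \psi=O(r^{-q}).$$

The maximum principle gives $\psi\ge0$. Replace $g$ by $U^2g$, where $U=1+\tau\psi$ and $\tau>0$. Apart from a common factor $U^{-2}$, this increases $R$ strictly, leaves $|P|^2$ unchanged and multiplies $|Z|^2$ by $U^{-4}\le1$. It also makes $H$ negative, does not decrease $A$, and changes $E$ by $O(\tau)$. So (3.1) for the new data implies (3.1) for the old as $\tau\to0$.

Let $\Sigma$ be the area-minimizing cut of section 2.2. On each component take a positive lowest eigenfunction $\varphi$ of the stability operator. Let $s$ be the signed distance from $\Sigma$ divided by $\varphi$, positive outside. Following the gradient lines of $s$ puts the metric near $\Sigma$ in the form

$$g=\varphi^2ds^2+\gamma_s ,$$

where now $\varphi=1/|\nabla s|$. The level surfaces, with mean curvature $H$ and second fundamental form ${\rm II}$, satisfy

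$$R=R_\parallel-\frac{2\,\partial_sH}\varphi-H^2-|{\rm II}|^2,\qquad R_\parallel\equiv R_\gamma-\frac{2\Delta_\gamma\varphi}\varphi .\tag{3.2}$$

At $s=0$ we have $H=0$, and stability gives $\partial_sH\ge0$. Therefore $R_\parallel\ge R>\rho$ on $\Sigma$, and $H/\varphi\le Cs^2$ for small negative $s$. We can thus fix $c>0$ and $\eta>0$ with $2C\eta\le c$ such that, on the collar $-2\eta\le s\le0$,

$$R-\rho\ge2c,\qquad R_\parallel-\rho\ge2c,\qquad H/\varphi\le Cs^2 .$$

Let $M'$ be the union of this collar with the exterior of $\Sigma$. On the collar replace $g$ by

$$g'=\frac{\varphi^2ds^2}{\mu(s)}+\gamma_s .$$

Here $\mu$ is smooth, equals a constant $\mu_0\in(0,1)$ for $s\le-\eta$, equals 1 near $s=0$, and obeys $0\le\partial_s\mu\le2/\eta$.

The squared normal component of $P$ and the squared tangential components of $Z$ are multiplied by $\mu$. The other components contribute an unchanged amount $\rho_\parallel\le\rho$. Hence (3.2) gives

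$$R'-\rho'=\mu(R-\rho)+(1-\mu)(R_\parallel-\rho_\parallel)-\frac{H\,\partial_s\mu}\varphi\ \ge\ c\tag{3.3}$$

on the collar, for every $\mu_0$. Every cut of $M'$ is a cut of $M$, and $g'\ge g$. So all cuts still have area at least $A$.

Now fix $0<\epsilon<1/4$. Choose a smooth function $v$ on $M'$ which equals 2 outside the region $s<-\eta$ and depends only on $s$ inside it. We require

$$\frac{u_0}{1+3\epsilon}\le v\le2\ \text{ on }M',\qquad v=\frac{u_0}{1+2\epsilon}\ \text{ and }\ H+\frac{3\,\partial_\nu v}v<0\ \text{ on }\partial M' .\tag{3.4}$$

The last condition holds if $\partial_sv$ is sufficiently negative at $s=-2\eta$. It does not depend on $\mu_0$, because both terms scale as $\sqrt{\mu_0}$.

Where $v$ varies we have $\Delta'v=\mu_0\Delta v$, while $R'\ge c$. Taking $\mu_0$ small therefore gives

$$\mathcal L'v\ge0\quad\text{on }M' .\tag{3.5}$$

We fix this $\mu_0$ and drop the primes. The new data have $R>\rho$ and the same $E$ and $Q$.

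### 3.2. The Equation for the Lapse

It is convenient to use $f$ rather than $N$ as the unknown. Along every ray $F$ increases from 0 to $\infty$ with positive derivative. So for $f>0$ the equation $F(N\mathcal V(x)k)=f$ defines a smooth function $N(x,f)$. Since $\mathcal V$ ranges over a relatively compact set, $N\to0$ uniformly in $x$ as $f\to0$. The current becomes

$$J=2N(x,f)\nabla f-W(x,f),\qquad W^a=N\langle t(y),Z^a\rangle,\qquad |W|\le\sqrt3\,N|Z| .$$

We need the divergence of $W$ at constant $f$. In that case $dF_y(B_ay)=0$, and by (2.11) this reads

$$\sum_i(1-{\rm sech}\,2\beta_i)(p_i+n_a)=0,$$

where the $p_i$ are the components of $P_a$ along the $B_i$. Thus $|n_a|\le|P_a|$ and $|B_a|\le2|P_a|$. Equations (2.10) and (2.17) now give

$$|{\rm div}_xW(x,f)|\le2N|P||Z|\le2N\rho .\tag{3.6}$$

Let $\lambda>0$. Choose $0<f_0<F(k)$ so small that $N(x,f)\le\lambda/2$ whenever $f\le f_0$. Put $f_1=F(k)+3\log3$, the value of $f$ at which $u=3$. Let $T:\mathbb R\to[f_0/2,f_1+1]$ be smooth, nondecreasing and equal to the identity on $[f_0,f_1]$. We solve

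$${\rm div}\big[2N(x,T(f))\nabla f-W(x,T(f))\big]=-\lambda R,\qquad f|_{\partial M}=f_0,\qquad f\to F(k)\ \text{at infinity}.\tag{3.7}$$

*Existence.* Because of the truncation, the leading coefficient lies between two positive constants and $|W|\le C|D|$, whatever $f$ may be. First work on the region $r\le\ell$, with $f=F(k)$ on the outer sphere. Insert an arbitrary continuous function in the coefficients and solve the resulting linear Dirichlet problem. The De Giorgi–Nash estimates [18, ch. 8] bound a Hölder norm of the solution independently of the inserted function. The solution map is therefore compact on $C^0$ with bounded image, and it is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point, which is smooth up to the boundary by elliptic regularity.

Let $f_*$ be a fixed smooth function equal to $f_0$ on $\partial M$ and to $F(k)$ outside a compact set. Multiply (3.7) by $f-f_*$, integrate, and use the Sobolev inequality. This gives

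$$\|f-f_*\|_{L^4}\le C\|\nabla(f-f_*)\|_{L^2}\le C'\big(\|\nabla f_*\|_{L^2}+\|D\|_{L^2}+\|R\|_{L^{4/3}}\big).$$

The right side is finite and independent of $\ell$. Local estimates then yield a subsequence converging, as $\ell\to\infty$, to a smooth solution on $M$ with $f-F(k)\in L^4$.

*Decay.* The same local estimates on rescaled annuli give $f-F(k)=O(r^{-1})$ and $\nabla f=O(r^{-2})$. Expanding (3.7) shows that

$$|\Delta f|\le C\big(R+|\nabla\mathcal V|^2+|D|^2+|\nabla f|^2\big),\tag{3.8}$$

so $\Delta f=O(r^{-4})$. Since $q<2$, we have $\Delta r^{-q}\le-c'r^{-2-q}$ at large $r$ for some $c'>0$. Comparison with multiples of $r^{-q}$ gives $f-F(k)=O(r^{-q})$, and the local estimates give the corresponding decay of derivatives. Then (3.8) improves to $\Delta f=O(r^{-2-2q})$.

*Lower bound.* Suppose $f<f_0$ somewhere. Then $f$ has an interior minimum, where $\nabla f=0$, $\Delta f\ge0$ and $N(x,T(f))\le\lambda/2$. By (3.6) the left side of (3.7) is at least $-\lambda\rho$ at that point. This contradicts $R>\rho$. Hence $f\ge f_0$ everywhere, and $\partial_\nu f\ge0$ on $\partial M$.

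Set $u=e^{(f-F(k))/3}$. The truncation is inactive wherever $u<3$, so (2.16) applies there, with ${\rm div}\,J=-\lambda R<0$. We conclude that

$$u>u_0\ \text{ on }M,\qquad \mathcal Lu>0\ \text{ where }u<3 .\tag{3.9}$$

*Flux.* On $\partial M$ we have $J\cdot\nu\ge-|W|\ge-\lambda|Z|$. Integrating (3.7) over $M$ gives

$$\oint_\infty J\cdot dS\ \ge\ -\lambda\left(\int_MR+\int_{\partial M}|Z|\right)\equiv-4\pi^2C_0\lambda ,$$

where $C_0$ is finite and does not depend on $\lambda$. At infinity $N$, $\mathcal V$ and $t(y)$ differ from $1$, $1$ and $t(k)$ by $O(r^{-q})$. These differences do not contribute to the flux, since $q>1$. Therefore

$$\frac1{4\pi^2}\oint_\infty2\nabla f\cdot dS\ \ge\ \langle t(k),Q\rangle-C_0\lambda .\tag{3.10}$$

### 3.3. The Entropy Bound

The function $u$ behaves correctly at infinity, and $v$ behaves correctly at the boundary. We join them by a smoothed minimum. Let $\chi$ be a smooth concave function with $\chi(\xi)=\xi$ for $\xi\le1-\epsilon$ and $\chi(\xi)=1$ for $\xi\ge1+\epsilon$. Put

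$$\xi=u/v,\qquad w=v\,\chi(\xi),\qquad \hat g=w^2g .$$

A direct calculation gives

$$\mathcal Lw=\chi'\,\mathcal Lu+(\chi-\xi\chi')\,\mathcal Lv-6v\chi''|\nabla\xi|^2 .\tag{3.11}$$

Concavity gives $\chi'\ge0$, $\chi-\xi\chi'\ge0$ and $\chi''\le0$. Moreover $\chi'$ vanishes unless $u<(1+\epsilon)v<3$. By (3.5) and (3.9), every term in (3.11) is nonnegative. So $\hat g$ has nonnegative scalar curvature.

Near $\partial M$ we have $\xi>1+\epsilon$, so $w=v$. By (3.4) the boundary has negative mean curvature in $\hat g$.

Near infinity $\xi\to1/2$, so $w=u$. Thus $\hat g$ has the decay required in (a), and by (2.2) and (3.10) its energy is

$$\hat E=E-\frac1{4\pi^2}\oint_\infty6\nabla u\cdot dS\ \le\ E-\langle t(k),Q\rangle+C_0\lambda .$$

Finally $w\ge(1-\epsilon)\min(u,v)$. Every cut therefore has $\hat g$-area at least

$$\left(\frac{1-\epsilon}{1+3\epsilon}\right)^3e^{-F(k)}A .$$

Apply (2.5) to $\hat g$. Letting first $\lambda\to0$ and then $\epsilon\to0$ proves (3.1).

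To obtain the theorem, take $k=2Q/r_0^2$ with arbitrary $r_0>0$. (If $Q=0$, use the limit $k\to0$ of (3.1).) The parameters $\beta_i$ of this vector are the $\alpha_i$ of (2.4), so

$$\langle t(k),Q\rangle=r_0^2\sum_i\sinh^2\alpha_i=E(r_0)-\tfrac32r_0^2,\qquad e^{F(k)}=\frac{A(r_0)}{2\pi^2r_0^3}.$$

Then (3.1) becomes

$$E-E(r_0)\ \ge\ \frac32r_0^2\left[\left(\frac A{A(r_0)}\right)^{2/3}-1\right].\tag{3.12}$$

The right side is at least $-\frac32r_0^2$, so letting $r_0\to0$ gives $E\ge\sum_i|Q_i|$. For every $r_0>0$ with $E(r_0)\ge E$, (3.12) gives $A\le A(r_0)$. Let $r_0$ decrease to the root of $E(r_0)=E$, which is zero in the BPS case. The result is (1.3), and the theorem is proved. ∎

### 3.4. Other Dimensions and Couplings

The same proof applies to a family of dilaton theories. Let the slice have dimension $3\le d\le7$, and choose positive weights $\omega_1,\dots,\omega_p$ with

$$\sum_i\omega_i=\Omega\equiv\frac{2(d-1)}{d-2}.$$

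The fields are positive functions $X_i$ with $\prod_iX_i^{\omega_i}=1$, and divergence-free vector fields $D_i$. Put $\mathcal V={\rm diag}(X_i)$. Assume the $d$-dimensional versions of (a), (b) and (c), with $(d-2)/2<q<d-2$ and

$$\rho=\frac12\sum_i\omega_i\left(|\nabla\log X_i|^2+X_i^2|D_i|^2\right).$$

In (2.2) replace $4\pi^2$ by $16\pi G=(d-2)\sigma$, where $\sigma$ is the area of the unit sphere $S^{d-1}$. Then $E\ge\sum_i\omega_i|Q_i|$ and

$$A\le\sigma\prod_i\left(\sqrt{m_i}+\sqrt{\bar m_i}\right)^{\omega_i}.\tag{3.13}$$

Here $m_i-\bar m_i=Q_i$, $\ \sum_i\omega_i(m_i+\bar m_i)=E$, and $m_i\bar m_i$ is independent of $i$.

To prove this, weight every sum over $i$ by $\omega_i$, including those in $F$ and in the inner products. Only diagonal $B$ occur. By (2.11), the inequality (2.10) with 3 replaced by $\Omega$ is the Cauchy–Schwarz inequality

$$\Big(\sum_i\omega_i\hat b_i\Big)^2\le\Omega\sum_i\omega_i\hat b_i^2 .$$

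Take $u=e^{(f-F(k))/\Omega}$, $\mathcal L=-2\Omega\Delta+R$, and conformal metrics $u^{4/(d-2)}g$. Areas scale by $u^\Omega$, and the mean curvature becomes a positive multiple of $H+\Omega\,\partial_\nu u/u$. With 3 replaced by $\Omega$, the identity (2.18) and the constructions of sections 3.1–3.3 go through as written, with two changes in section 3.2:

- The constants in the bounds on $W$ and ${\rm div}_xW$ depend on the weights, and $f_0$ is chosen accordingly.
- The Sobolev exponents $4$ and $4/3$ become $2d/(d\mp2)$. The preliminary estimates are then $f-F(k)=O(r^{1-d/2})$ and $\Delta f=O(r^{-d})$, and $r^{-q}$ is again a barrier.

The neutral theorem [9] now reads $E\ge\frac\Omega2(A/\sigma)^{2/\Omega}$. So (3.1) becomes

$$E-\sum_i\omega_iQ_i\tanh\alpha_i\ \ge\ \frac\Omega2\left(\frac A{\sigma\prod_i\cosh^{\omega_i}\alpha_i}\right)^{2/\Omega}$$

for all real $\alpha_i$. Choosing $\sinh2\alpha_i=2Q_i/r_0^{d-2}$ gives (3.13) as before. Equality holds for the static solutions. Their spatial metric is that of Schwarzschild multiplied by $\prod_ih_i^{\omega_i/(d-1)}$, with $h_i=1+(r_0/r)^{d-2}\sinh^2\alpha_i$.

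For $d=3$ and four unit weights, (3.13) says that the four-charge formula of [3] bounds the entropy of data in that axion-free sector. For two weights and $D_2=0$, the data are those of the Lagrangian $R-\frac12(\partial\phi)^2-\frac14e^{a\phi}\mathcal F^2$, with

$$X_1=e^{-a\phi/2},\qquad D=\sqrt{\omega_1}\,D_1,\qquad a^2=\frac4{\omega_1}-\frac4\Omega .$$

Every $a\ne0$ arises in this way, and $a=0$ is the case of a single weight. Thus (3.13) contains the sharp Riemannian Penrose inequality for electric Einstein–Maxwell–dilaton data at every coupling.

## 4. Discussion

It was noticed in [1] that the numbers of branes and antibranes in the black hole maximize (1.1) at fixed mass, charges and moduli. We have shown that the same maximum governs an infinite-dimensional space of classical configurations. Within the class of section 2.1 one cannot gain entropy by splitting the horizon, changing its topology, or exciting the other 24 gauge fields and the scalars. This is what one expects if (1.1) is the microcanonical entropy. It is a classical result, and does not supply the microscopic derivation asked for in [1].

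Three questions are left open. First, we have shown that the static solutions attain the bound, but not that they are the only data which do. The proof passes through a limit of stretched geometries, and uniqueness would require control of the squares in (2.18) in that limit.

Second, we have assumed $R\ge\rho$, a boundary with $H\le0$, and no source in Gauss's law. General slices with trapped boundary are not covered, nor are data such as black rings whose magnetic fields generate charge through the Chern–Simons term. For a single electric field, both general slices and the equality case are treated in [12]. It would be natural to try to combine those methods with (2.10).

Third, in four dimensions we have excluded the axions. The normal form of the 56 of $E_{7(7)}$ contains a phase as well as four real numbers, so the calculation of section 2.3 does not carry over directly. The natural candidate for the sharp bound there is the static case of the $E_{7(7)}$-invariant entropy of [6].
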